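\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title[The dense skew Loebl--Koml\'os--S\'os theorem]
{A short proof of the dense approximate skew Loebl--Koml\'os--S\'os theorem,
without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klimo\v sov\'a, Piguet and Rozho\v n proved that if $k$ is linear in $n$ and
$n$ is large, then every $n$-vertex graph with $rn$ vertices of degree at least
$(1+\eta)k$ contains every tree on at most $k$ vertices that has a colour class
of size at most $rk$. We give a short proof that uses only counting, greedy
embedding and Hall's theorem. It avoids the regularity lemma and gives a singly
exponential bound on how large $n$ must be.
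\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem of Klimo\v sov\'a, Piguet and
Rozho\v n~\cite{KPR}.

\begin{theorem}
Let $0<r\le 1/2$ and $q,\eta>0$. There is $n_0$ such that, for all $n\ge n_0$
and $k\ge qn$, every $n$-vertex graph with at least $rn$ vertices of degree at
least $(1+\eta)k$ contains every tree on at most $k$ vertices whose colour
classes $V_1,V_2$ satisfy $|V_1|\le rk$.
\end{theorem}

\subsection*{Previous work}
The case $r=1/2$ is the dense approximate form of the Loebl--Koml\'os--S\'os
conjecture. It is due to Piguet and Stein~\cite{PS}, extending work of Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS}. For $r=1/2$, the exact conjecture is known
for large dense graphs (Zhao~\cite{Z} for $k=n/2$, then Cooley~\cite{C} and
Hladk\'y and Piguet~\cite{HP}), and an approximate form is known for sparse
graphs~\cite{H+}. For general $r$, the exact conjecture of~\cite{KPR} holds for
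paths and for trees of diameter at most five~\cite{R}. Pokrovskiy~\cite{P} used
the Theorem as a black box to obtain a sparse version for trees of bounded
degree. The Erd\H os--S\'os conjecture, which assumes a large average degree
instead, recently received a short proof by GPT-6 Astra (see~\cite{RS}). We use
neither that result nor its method.

The only previous proof of the Theorem that we know of is the original one. It
takes a regular partition with clusters of two sizes, analyses alternating
paths for an extremal matching in the cluster graph to find one of four
configurations, and gives a separate embedding for each configuration.

\subsection*{What is new}
Our proof has no regular pairs and no cluster graph, and it has one embedding
procedure. The only result it quotes is Hall's marriage theorem. For
$q,\eta\le1$ it gives
\[
 n_0=\exp\bigl((\eta qr)^{-O(1)}\bigr)
\]
in place of a tower-type bound. There are two new ingredients.
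Lemma~\ref{lem:edge} replaces the structural analysis by an averaging argument
about degrees in the graph itself. Lemma~\ref{lem:pack} replaces the embedding
into regular pairs: we reserve vertices for each small subtree, tile the
reserved vertices with complete bipartite graphs regardless of which subtree
reserved them, and then match the subtrees to the tiles.

Several ideas are inherited. Cutting the tree into a few seeds and many small
subtrees goes back to~\cite{AKS,PS}. The three ways of placing a subtree, the
reservation of space and the postponement of leaves are used in~\cite{KPR}, and
the three choices in the proof of Lemma~\ref{lem:edge} descend from the
configurations found there. Lemma~\ref{lem:pack} combines the
K\H ov\'ari--S\'os--Tur\'an count~\cite{KST} with K\H onig's classical
observation that two partitions into sets of one size have a common transversal.
Lemma~\ref{lem:hub} is a variant of the lemma on paths of length three of
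Sudakov, Szemer\'edi and Vu~\cite{SSV}, which builds on an argument of Gowers.

\section{Finding one good edge}

Let $G$ be a graph whose vertex set is partitioned into $L$ and $S$. Write
$\ell(v)$ and $s(v)$ for the numbers of neighbours of $v$ in $L$ and in $S$,
and put
\[
 m(v)=\min_{t\ge0}\bigl(t+|\{y\in N(v)\cap S:\ \ell(y)>t\}|\bigr).
\]
Thus $0\le m(v)\le s(v)$, and for every $t\ge 0$ the vertex $v$ has at least
$m(v)-t$ neighbours $y\in S$ with $\ell(y)>t$. Deleting edges or vertices
cannot increase $\ell$ or $m$.

A triple $(x_1,x_2,x_3)$ of nonnegative reals \emph{fits} $(D_1,D_2,D_3)$ if
the indices can be ordered so that, whenever $x_i>0$, the sum of $x_i$ and the
terms before it is at most $D_i$. One may think of three jobs with lengths
$x_i$ and deadlines $D_i$. In the embedding, the length of a job will bound the
number of vertices of $L$ that it occupies.

\begin{lemma}\label{lem:edge}
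Let $\alpha,\beta>0$ and $a=\alpha+\beta\le b$. Suppose that
$|L|>\frac a{a+b}|V(G)|$ and that every vertex of $L$ has degree at least
$a+b$. Then there are an edge $uv$ with $u\in L$ and a number $\lambda\in[0,1]$
such that
\[
 \bigl(\lambda\alpha,\ \beta,\ (1-\lambda)b\bigr)\quad\text{fits}\quad
 \bigl(m(u),\ \ell(v),\ \ell(u)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose not, and put $d=a+b$. For $x\in L$ let
$\sigma(x)=\sum_{y\in N(x)\cap S}1/\ell(y)$. Then
\begin{equation}\label{eq:sum}
 \sum_{x\in L}\sigma(x)\le|S|<\frac ba|L|.
\end{equation}
At most $t\sigma(x)$ neighbours $y\in S$ of $x$ have $\ell(y)\le t$. Taking the
$t$ that attains $m(x)$ gives $s(x)\le t\sigma(x)+(m(x)-t)$ with
$0\le t\le m(x)$, so
\begin{equation}\label{eq:m}
 m(x)\ge s(x)/\max\{1,\sigma(x)\}.
\end{equation}
Let $X=\{x\in L:\sigma(x)\le b/a\}$. Consider any $x\in X$ and put
$\mu=\min\{1,s(x)/b\}$. By~\eqref{eq:m}, $m(x)\ge\mu a$.

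\smallskip
\emph{Claim 1. Every neighbour $y$ of $x$ has $\ell(y)<a$.}
Otherwise $(u,v,\lambda)=(x,y,\mu)$ works with the order $1,2,3$. Indeed,
$\mu\alpha\le m(x)$ and $\mu\alpha+\beta\le a\le\ell(y)$, and if $\mu<1$ then
the total length is at most $a+(1-\mu)b=d-s(x)\le\ell(x)$.

\smallskip
Claim 1 gives $s(x)/a\le\sigma(x)\le b/a$. Hence $s(x)=\mu b$ and
$\ell(x)\ge d-\mu b\ge a$.

\smallskip
\emph{Claim 2. Every neighbour $y\in L$ of $x$ has $\sigma(y)>d/a=1+b/a$.}
Otherwise \eqref{eq:m} gives $m(y)\ge s(y)a/d\ge a-\ell(y)a/d$. If
$m(y)\ge\alpha$, then $(u,v,\lambda)=(y,x,1)$ works with the order $1,2,3$,
because $\ell(x)\ge a$. So $\alpha>a-\ell(y)a/d$. This gives $\beta<\ell(y)$
and, by Claim 1, $\alpha>ab/d$. Put $\theta=\max\{\beta,\mu a\}$ and
$\lambda=(\theta-\beta)/\alpha\in[0,1]$. Now $(x,y,\lambda)$ works with the
order $2,1,3$. Indeed, $\beta<\ell(y)$; if $\lambda>0$ then
$\beta+\lambda\alpha=\mu a\le m(x)$; and the total length is
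\[
 \theta+(a-\theta)\frac b\alpha\le\theta+(a-\theta)\frac da
 =d-\frac{\theta b}a\le d-\mu b\le\ell(x).
\]
This proves Claim 2.

\smallskip
Let $Z$ be the set of vertices of $L$ with a neighbour in $X$. Claim 1 gives
$a|Z|\ge\sum_{x\in X}\ell(x)$. By Claim 2, $Z\subseteq L\setminus X$ and
\[
 \sum_{x\in L}\sigma(x)\ge\frac ba|L\setminus X|+|Z|+\sum_{x\in X}\frac{s(x)}a
 \ge\frac ba|L\setminus X|+\frac da|X|\ge\frac ba|L|,
\]
contradicting~\eqref{eq:sum}.
\end{proof}

\section{Packing, cutting and connecting}

A vertex of a rooted tree is \emph{even} or \emph{odd} according to its
distance from the root.

\begin{lemma}\label{lem:pack}
Let $0<\delta\le1$, let $h\ge1$ be an integer, put $M=\lceil4h/\delta\rceil$,
and let $G$ be a graph on $n\ge M2^M$ vertices. For $1\le i\le j$ let $K_i$ be
a rooted tree with $p_i$ even and $f_i$ odd vertices, where $p_i+f_i\le h$. Let
$R_1,\dots,R_j,F\subseteq V(G)$ be disjoint sets such that $|R_i|=p_i$ and
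every vertex of $R_i$ has at least $f_1+\dots+f_i+\delta n$ neighbours in $F$.
Then all but at most $M^3$ of the trees can be embedded disjointly in $G$, with
the root of $K_i$ in $R_i$, all even vertices in $R_1\cup\dots\cup R_j$, and
all odd vertices in $F$.
\end{lemma}

\begin{proof}
Let $g_i=\lfloor2(f_1+\dots+f_i)/(\delta n)\rfloor$. Group the indices into
batches according to the triple $(g_i,p_i,f_i)$. There are at most
$2h^2/\delta\le M^2$ batches. We treat them in nondecreasing order of $g_i$.
Each batch $I$ will use at most $\sum_{i\in I}f_i$ vertices of $F$ and omit at
most $M$ trees.

Let $I$ have the triple $(g,p,f)$, and put $R=\bigcup_{i\in I}R_i$. While we
treat $I$, at most $(g+1)\delta n/2$ vertices of $F$ are used, so every vertex
of $R$ has at least $\delta n/2$ unused neighbours in $F$. Any $M$ vertices of
$R$ therefore send at least $2hn$ edges to unused vertices of $F$. At least
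$hn/M\ge h2^M$ of the latter receive $h$ or more of these edges, and some $h$
of those have the same neighbours among the $M$ vertices. So among any $M$
vertices of $R$ there are $p$ with $f$ unused common neighbours in $F$.

Repeatedly remove such a \emph{block} of $p$ vertices from $R$ and mark $f$ of
its unused common neighbours in $F$ as used, until fewer than $M$ vertices
remain. Split the remainder into \emph{dummy} blocks of size $p$. The sets
$R_i$, $i\in I$, and the blocks are two partitions of $R$ into $p$-sets, so any
$t$ of the $R_i$ meet at least $t$ blocks. By Hall's theorem we can assign
distinct blocks to the indices $i\in I$ so that the block of $i$ meets $R_i$.
Unless this block is a dummy, map the even vertices of $K_i$ onto it, with the
root in $R_i$, and map the odd vertices onto its $f$ marked common neighbours.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $J\ge1$ be an integer and let $n\ge J^2$. Every tree $T$ on at most $n$
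vertices can be partitioned into single vertices called \emph{seeds}, rooted
subtrees called \emph{pieces}, and subtrees called \emph{links}, so that:
\begin{enumerate}
\item[(a)] each piece has at most $J^2$ vertices, and the seeds and links have
at most $30n/J$ vertices in total;
\item[(b)] the root of each piece is adjacent to a seed, called the seed of the
piece; at most one other edge leaves the piece, and it joins an even vertex to
a link;
\item[(c)] exactly two edges leave each link, and their outer ends lie in
pieces and are at distance $5$ or $6$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$. While possible, mark a deepest vertex whose remaining subtree has
more than $J^2$ vertices, and discard that subtree. Mark the root too. Then
mark all vertices of degree at least $3$ in the smallest subtree containing the
marked vertices. At most $2(n/J^2+1)\le4n/J^2$ vertices are marked; they become
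seeds. Each component $Z$ of the unmarked part of $T$ has at most $J^2$
vertices and one or two marked neighbours. If it has one, it becomes a piece.
At most $4n/J^2$ components have two, since they correspond to the edges of a
forest on the marked vertices. For such a $Z$, let $v_0v_1\dots v_t$ be the
path between its marked neighbours.

If $t\le7J$, make $v_1,\dots,v_{t-1}$ seeds and make the components of the rest
of $Z$ pieces. In total this leaves us with at most $28n/J$ seeds.

If $t>7J$, then for $0\le i<J$ choose $e_i\in\{6i+6,6i+7\}$ with $t-e_i$ odd,
and let $Q_i$ be the component of $Z-\{v_{6i+1},v_{e_i}\}$ containing
$v_{6i+2}$. The $Q_i$ are disjoint, so one of them has at most $|Z|/J$
vertices. Make it a link. The rest of $Z$ forms two pieces, rooted at $v_1$ and
$v_{t-1}$, in which $v_{6i+1}$ and $v_{e_i}$ are even. The links have at most
$n/J$ vertices in total.
\end{proof}

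\begin{lemma}\label{lem:hub}
Let $0<c\le1$ and $\gamma=c^4/8$. Every bipartite graph with at most $n$
vertices and at least $cn^2$ edges has nonempty subgraphs $H\subseteq H'$, both
of minimum degree at least $\gamma n$, with the following property. If $x,y$
lie on opposite sides of $H$, and $U\supseteq\{x,y\}$ has fewer than $\gamma n$
vertices, then $H'$ contains an $x$--$y$ path of length $3$ whose inner
vertices avoid $U$.
\end{lemma}

\begin{proof}
Repeatedly deleting vertices of degree less than $cn$ leaves a nonempty graph
$H'$ of minimum degree at least $cn$, with sides $A$ and $B$. Call
$(x,x')\in A^2$ \emph{poor} if $x$ and $x'$ have fewer than $\gamma n$ common
neighbours in $H'$. Since $|B|\ge cn$, some $z\in B$ has at most
$\gamma n^3/(cn)=c^3n^2/8$ poor pairs in its neighbourhood $N$ in $H'$. So at
most $cn/2$ vertices of $N$ have more than $c^2n/4$ poor partners in $N$. The
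other vertices of $N$ meet at least $c^2n^2/2$ edges of $H'$, and these edges
contain a subgraph $H$ of minimum degree at least $c^2n/2$.

Let $x\in A$ and $y\in B$ be vertices of $H$. At least $c^2n/4\ge\gamma n$
neighbours of $y$ in $H$ are not poor partners of $x$. Choose such a neighbour
$x'\notin U$, and then a common neighbour $y'\notin U$ of $x$ and $x'$ in $H'$.
The path is $xy'x'y$.
\end{proof}

\section{Proof of the Theorem}

We may assume that $q,\eta\le1$. Set
\[
 \xi=\frac{\eta qr}{20},\quad \delta=\frac{\xi^2}{40},\quad
 \gamma=\frac{\delta^{32}}8,\quad \eps=\frac{\delta\gamma}4,\quad
 J=\Bigl\lceil\frac{60}\eps\Bigr\rceil,\quad h=J^2,\quad
 M=\Bigl\lceil\frac{4h}\delta\Bigr\rceil,
\]
and $n_0=M2^M$. For $n\ge n_0$ we have $h^3\le3hM^3<\eps n/2$.

Let $G$ and $T$ be the graph and the tree. Let $L$ be the set of vertices of
degree at least $(1+\eta)k$, and let $S=V(G)\setminus L$. Note that
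$(1+\eta)k<n$. Partition $T$ by Lemma~\ref{lem:cut}, so that the seeds and
links have at most $\eps n/2$ vertices in total. We shall put the seeds and
links in a small set $C\subseteq V(G)$, and almost all pieces outside it. The
embedding is denoted by $\varphi$.

\subsection*{Step 1: choosing $C$}
Define $\alpha$ and $\beta$ so that the pieces with seed in $V_1$ contain
$\alpha-\xi n$ vertices of $V_1$, and those with seed in $V_2$ contain
$\beta-\xi n$ vertices of $V_1$. Put $a=\alpha+\beta$ and $b=(1+\eta/2)k-a$.
Since $a\le|V_1|+2\xi n$ and $2\xi n\le\eta rk/10$, we have
\begin{equation}\label{eq:ab}
 \frac a{a+b}\le r\,\frac{1+\eta/10}{1+\eta/2}\le r-\frac{\eta r}4<r-\delta
 \qquad\text{and}\qquad |V_2|\le b-\xi n .
\end{equation}
In particular, $a\le b\le n$.

Group the vertices $v$ of $G$ by membership of $L$ and by the values
$\lfloor\ell(v)/(\delta n)\rfloor$ and $\lfloor m(v)/(\delta n)\rfloor$. Split
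the groups into \emph{classes} of size at most $\delta n$. This needs at most
$2(1+1/\delta)^2+2/\delta\le\delta^{-3}$ classes.

Form a subgraph $G'$ as follows. Whenever two classes are joined by fewer than
$\delta^8n^2$ edges, delete these edges. At most $\delta^2n^2/2$ edges are
deleted, so at most $\delta n$ vertices lose more than $\delta n$ edges. Delete
those vertices, and also all edges inside classes. Every surviving vertex has
lost at most $3\delta n\le\eta k/2$ neighbours, and at least $(r-\delta)n$
vertices of $L$ survive. By~\eqref{eq:ab}, Lemma~\ref{lem:edge} applies to $G'$
and $L\cap V(G')$. It gives an edge $uv$ of $G'$ with $u\in L$, and
$\lambda\in[0,1]$, such that
\begin{equation}\label{eq:fit}
 (x_1,x_2,x_3):=\bigl(\lambda\alpha,\beta,(1-\lambda)b\bigr)
 \quad\text{fits}\quad
 (D_1,D_2,D_3):=\bigl(m(u),\ell(v),\ell(u)\bigr).
\end{equation}
By monotonicity this remains true when $m$ and $\ell$ are computed in $G$, as
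they are from now on.

Let $C_1\subseteq L$ and $C_2$ be the classes of $u$ and $v$, and put
$C=C_1\cup C_2$. These classes are distinct and are joined by at least
$\delta^8n^2$ edges. Apply Lemma~\ref{lem:hub} to these edges, with
$c=\delta^8$, to obtain $H\subseteq H'$. Write $H_i=V(H)\cap C_i$.

\subsection*{Step 2: embedding the seeds}
For $i=1,2$, let $Y_i$ be the set of vertices of $G$ with at least $\eps n$
neighbours in $H_i$. By double counting, at most $\eps n/\delta=\gamma n/4$
vertices of $H_i$ have more than $\delta n$ neighbours outside $Y_i$. Avoiding
these vertices, greedily embed in $H$ the forest induced by the seeds, sending
the seeds in $V_i$ to $H_i$. For a piece $K$ with seed $w\in V_i$, put
\[
 N_K=\bigl(N_G(\varphi(w))\cap Y_i\bigr)\setminus C .
\]
This set contains all but at most $3\delta n$ neighbours of $\varphi(w)$.

\subsection*{Step 3: three families of pieces}
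Let $\cF_2$ consist of the pieces with seed in $V_2$. We shall divide the
pieces with seed in $V_1$ into $\cF_1$ and $\cF_3$. Let $z_1$ be the number of
odd vertices in $\cF_1$, and let $z_2,z_3$ be the numbers of even vertices in
$\cF_2,\cF_3$. These are the vertices for which we need room in $L$. Note that
$z_1$ and $z_2$ count vertices of $V_1$, while $z_3$ counts vertices of $V_2$.
We can make the division so that
\begin{equation}\label{eq:z}
 z_i\le x_i-10\delta n\qquad\text{whenever }\cF_i\ne\emptyset .
\end{equation}
For $i=2$ this holds because $z_2=\beta-\xi n$. If $\lambda<\xi/2$, take
$\cF_1=\emptyset$; then $z_3\le b-\xi n\le x_3-\xi n/2$. If $\lambda>1-\xi/2$,
take $\cF_3=\emptyset$; then $z_1=\alpha-\xi n\le x_1-\xi n/2$. Otherwise, sort
the pieces with seed in $V_1$ into at most $h^2$ groups by their numbers of
even and odd vertices, and put a $\lambda$-fraction of each group, rounded
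down, in $\cF_1$. Then $z_1\le\lambda(\alpha-\xi n)$ and
$z_3\le(1-\lambda)(b-\xi n)+h^3$, and \eqref{eq:z} follows from
$\xi^2/2=20\delta$.

\subsection*{Step 4: embedding almost all pieces}
Call a vertex of $G$ \emph{free} if it lies outside $C$ and has been neither
reserved nor used as an image. We perform one job for each nonempty family, in
the order given by~\eqref{eq:fit}. Job $i$ will reserve or use at most $z_i$
vertices of $L$. So if $\tau$ is the number of non-free vertices of
$L\setminus C$ when job $i$ starts, then \eqref{eq:fit} and \eqref{eq:z} give
\begin{equation}\label{eq:room}
 \tau+z_i\le D_i-10\delta n .
\end{equation}

\emph{Job $i$, for $i=2,3$.} Since $\ell$ varies by at most $\delta n$ on a
class, every $K\in\cF_i$ has $|N_K\cap L|\ge D_i-4\delta n\ge\tau+z_i$. So for
each $K\in\cF_i$ in turn we can reserve a set $R_K$ of free vertices of
$N_K\cap L$, as many as $K$ has even vertices.

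\smallskip
\emph{Job $1$.} From the pieces in $\cF_1$ remove all even vertices that are
leaves of $T$, and call these leaves \emph{postponed}. Let $K_1,\dots,K_j$ be
the nonempty rooted trees that remain, each with the set $N_{K_i}$ of its
piece. Let $K_i$ have $p_i$ even and $f_i$ odd vertices, so that
$f_1+\dots+f_j=z_1$. Every remaining even vertex has a child or is adjacent to
a link, and at most $\eps n$ of them are adjacent to links. Hence
\[
 p_i+\dots+p_j\le h+f_{i+1}+\dots+f_j+\eps n\le f_{i+1}+\dots+f_j+3\delta n .
\]
Put $t_i=\tau+f_1+\dots+f_i+3\delta n$. The image of the seed of $K_i$ lies in
$C_1$, so its $m$-value is at least $D_1-\delta n$. By the definition of $m$
and by~\eqref{eq:room}, the number of vertices $y\in N_{K_i}\cap S$ with
$\ell(y)>t_i$ is at least
\[
 D_1-4\delta n-t_i\ge f_{i+1}+\dots+f_j+3\delta n\ge p_i+\dots+p_j .
\]
All of $S\setminus C$ is still free. So, in the reverse order $i=j,\dots,1$, we
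can reserve disjoint sets $R_i$, each consisting of $p_i$ such vertices. Let
$F$ be the set of free vertices of $L$. Every vertex of $R_i$ has at least
$t_i-\tau-|C|\ge f_1+\dots+f_i+\delta n$ neighbours in $F$. Use
Lemma~\ref{lem:pack} to embed all but at most $M^3$ of the $K_i$.

\smallskip
When all jobs are done, apply Lemma~\ref{lem:pack} to $\cF_2$ and then to
$\cF_3$, each time with the reserved sets $R_K$ and with $F$ the set of all
currently free vertices. To check its hypothesis, let $f$ be the total number
of odd vertices in the family at hand. At most $k-f$ vertices outside $C$ are
non-free, since we have reserved at most one vertex for each even vertex of a
piece, and otherwise used only images of odd vertices from the other families.
Every vertex of $R_K$ lies in $L$, so it has at least
$(1+\eta)k-(k-f)-2\delta n\ge f+\delta n$ neighbours in $F$, as required.

The root of each tree embedded in this step is adjacent to the image of its
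seed. Moreover, because each application of Lemma~\ref{lem:pack} involved only
one family,
\begin{equation}\label{eq:Y}
 \text{the embedded even vertices of pieces with seed in $V_i$ lie in $Y_i$.}
\end{equation}

\subsection*{Step 5: finishing}
The three applications of Lemma~\ref{lem:pack} omitted at most $3M^3$ pieces.
We embed these pieces and the links in $H'$. Together with the seeds they have
fewer than $\eps n$ vertices, so fewer than $\eps n\le\gamma n$ vertices of $C$
are in use throughout.

First embed each omitted piece, including its postponed leaves, greedily in
$H$, starting from its seed. This preserves~\eqref{eq:Y}, since
$H_{3-i}\subseteq Y_i$.

Next consider a link, and let $y_0y_1\dots y_t$, with $t\in\{5,6\}$, be the
path between its two outside neighbours. Both $y_0$ and $y_t$ are even vertices
of pieces and are not leaves of $T$, so both are embedded. If $y_1\in V_i$,
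then the piece containing $y_0$ has its seed in $V_i$. By~\eqref{eq:Y} we can
therefore map $y_1$ to an unused neighbour of $\varphi(y_0)$ in $H_i$. Embed
$y_{t-1}$ in the same way. If $t=6$, map $y_4$ to an unused neighbour of
$\varphi(y_5)$ in $H$. Now $\varphi(y_1)$ and $\varphi(y_4)$ lie on opposite
sides of $H$, and Lemma~\ref{lem:hub} supplies unused images for $y_2$ and
$y_3$. Embed the rest of the link greedily in $H'$.

Only postponed leaves remain. The neighbour of each is either a seed in $V_1$
or an odd vertex embedded in job $1$. In both cases its image lies in $L$ and
so has degree greater than $k$. We add these leaves greedily, which completes
the embedding of $T$. \qed

\end{document}
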